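# Global dynamics of the cosmological plasma with interparticle scalar interaction. Canonical motion through zero effective mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scalar charged particles with effective mass $|m+q\Phi|$ are considered in their self-consistent field, including the case of zero bare mass. For smooth data of any size, without symmetry, a global solution with a $C^1$ field and locally bounded momenta is constructed. World lines in this field continue uniquely through zero mass as long as their energy is positive, and for almost every particle it stays positive forever. The solution is unique, with a Lipschitz distribution function, until some particle has zero mass and zero momentum simultaneously. An exact example shows that the Lipschitz bound can fail at that moment.

## 1. Introduction

Particles that acquire their mass from a scalar field occur in many cosmological models [1–4]. Ignat'ev [1] formulated their canonical dynamics in a given field, discussed the linear integrals, and proposed the mass function $m_*=|q\Phi|$. In a static one-dimensional example he found that the four-velocity diverges at $m_*=0$, although the momentum remains continuous. The self-consistent kinetic equations go back to [2] and were extended to masses of either sign in [3]. Integrable backgrounds were studied in [5], and the recent kinetic formulation [6] assumes a nowhere vanishing mass. These works do not decide whether the theory has solutions when the particles themselves generate a general field that drives the mass through zero.

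The closest rigorous result is Calogero's global theorem [7] for the Nordström–Vlasov system, which followed the weak solutions of [8]. There the mass is $e^\Phi$. It never vanishes, and it is bounded above because the source of the field has a fixed sign. The weak solutions of [9] concern a different coupling and require a size restriction. The large-data theorem announced for the Vlasov–Maxwell system [10] concerns a fixed positive mass. For a linear mass function, by contrast, the source has no sign, and particles of finite energy reach the speed of light.

We prove three statements for the linear mass function, in $3+1$ dimensions on a prescribed Friedmann background.

- The self-consistent problem has a global solution for all smooth data with bounded momenta.
- In the resulting field the canonical equations determine the motion through $m_*=0$ uniquely.
- The whole solution is unique and Lipschitz until the energy of some particle vanishes.

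The precise theorem is at the end of Section 2.8. To our knowledge it is the first large-data result of this kind with a vanishing mass. We do not prove uniqueness of the self-consistent solution beyond the first zero of the energy.

Section 2.5 follows Calogero's scheme, which rests on the Glassey–Strauss representation [11] and Pallard's change of variables [12]. We also use Serre's inequality [13], recently applied to the relativistic Vlasov–Poisson system in [14], and velocity averaging [15]. Gaining a derivative by integration along a world line is an idea of [16, 17], where the particles are slower than light. The new steps are the bound on the mass (Section 2.3), the estimates near its zeros (Sections 2.4 and 2.6), and a comparison of world lines that remains valid at the speed of light (Section 2.7).

## 2. Dynamics of scalar charged particles in their own field

### 2.1. The canonical equations and the field equation

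Let $ds^2=a^2(t)(dt^2-dx^2)$, where $a>0$ is smooth on $[0,T_0)$, $T_0\le\infty$, and $x$ lies on a flat three-torus. We regard functions of $x$ as periodic on $\mathbb R^3$. There are finitely many species, each with action $-\int|m+q\Phi|\,ds$ and arbitrary real $m,q$. We omit the species index and write $\sum$ for the sum over species. The field has potential $\frac12m_s^2\Phi^2+\frac14\lambda\Phi^4$, with $\lambda\ge0$ and $m_s^2$ of either sign.

Put
$$
\phi=a\Phi,\quad M=am+q\phi,\quad E=\sqrt{|p|^2+M^2+\eta^2},\quad v=\frac pE,\quad g=\frac ME .
$$
The model of interest has $\eta=0$, and $\eta\in(0,1]$ serves as a regulator. With $t$ as parameter the Hamilton function is $E$, and the canonical equations read
$$
\dot x=v,\qquad \dot p=-g\nabla M. \tag{1}
$$
The distribution functions and the field obey
$$
Df\equiv\partial_tf+v\cdot\nabla f-g\nabla M\cdot\nabla_pf=0,\qquad
\partial_t^2\phi-\Delta\phi=-U-S, \tag{2}
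$$
where
$$
U=b(t)\phi+\lambda\phi^3,\quad b=m_s^2a^2-\frac{\ddot a}{a},\quad S=\sum qM\sigma,\quad \sigma=\int\frac fE\,dp .
$$
The initial values of $\phi$ and $\partial_t\phi$ are smooth, and $f(0)=f_0\ge0$ is smooth with compact support. From (1),
$$
DE=g\,\partial_tM,\quad Dv=-\frac gE(\nabla M+v\,\partial_tM),\quad
Dg=\frac{(1-g^2)\partial_tM+v\cdot\nabla M}{E}. \tag{3}
$$

In Sections 2.2–2.7 we fix $T<T_0$ and consider a smooth solution with $\eta>0$ on $[0,T']$, $T'\le T$. The constants $C,c>0$ depend on $T$, the model and the data, but **not on $\eta$ or $T'$**. We have $0\le f\le C$. Let $P(t)$ be the larger of 3 and the maximum of $E$ on the supports up to time $t$. The symbol $\partial$ denotes the space-time gradient, and
$$
L(z)=1+\max(0,-\ln|z|),
$$
with the convention $0\cdot\infty=0$.

For an observation point $(t,x)$ and a source point $(s,y,p)$ put
$$
r=|x-y|,\quad n=\frac{x-y}{r},\quad u=t-s-r,\quad k=1-n\cdot v,\quad \bar\nabla=\nabla_y+n\,\partial_s .
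$$
The past cone $\mathcal C=\{u=0,\ s\ge0\}$ carries the measure $dy$ and the $L^2$ norm $\|\cdot\|_{\mathcal C}$. The operator $\bar\nabla$ is tangent to it. If $\perp$ denotes projection orthogonal to $n$, then
$$
g^2\le1-|v|^2\le2k,\qquad |v^\perp|^2\le|v-n|^2\le2k. \tag{4}
$$
Integration over the direction of either $n$ or $v$ gives
$$
\int_{S^2}\frac{d\omega}{k}\le C\ln\frac4{1-|v|^2},\qquad
\int_{S^2}\frac{d\omega}{k^2}=\frac{4\pi}{1-|v|^2},\qquad
\int_{k<\varepsilon}d\omega\le C\varepsilon. \tag{5}
$$

### 2.2. Integrals of the motion

The flow (1) preserves phase volume, so the particle number is conserved. Introduce
$$
\mathcal E=\tfrac12(|\partial\phi|^2+\phi^2)+\tfrac\lambda4\phi^4+\sum\int fE\,dp,\qquad
\Pi=-\partial_t\phi\,\nabla\phi+\sum\int fp\,dp .
$$
By (2) and (3), the total momentum $\int\Pi\,dx$ is constant, and
$$
\partial_t\mathcal E+\nabla\cdot\Pi=(1-b)\phi\,\partial_t\phi+\sum\dot am\int fg\,dp. \tag{6}
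$$
Gronwall's inequality bounds $\int\mathcal E\,dx$. Splitting the momentum integral at $|p|=R$ gives $\sigma\le CR^2+\mathcal E/R^2$, so $\sigma^2\le C\mathcal E$. Hence
$$
\|\mathcal E(t)\|_{L^1}+\|\partial\phi(t)\|_{L^2}+\|\sigma(t)\|_{L^2}\le C. \tag{7}
$$
Next integrate (6) over the interior of $\mathcal C$. The flux density is
$$
\mathcal E-n\cdot\Pi=\tfrac12(|\bar\nabla\phi|^2+\phi^2)+\tfrac\lambda4\phi^4+\sum\int fEk\,dp .
$$
Hardy's inequality on the ball $r\le t$, on whose boundary $\phi$ takes its initial values, then yields
$$
\|\bar\nabla\phi\|_{\mathcal C}+\|\phi/r\|_{\mathcal C}+\lambda\|\phi^2\|_{\mathcal C}+\int_{\mathcal C}\int fEk\,dp\,dy\le C. \tag{8}
$$

### 2.3. The bound on the mass function

We use Serre's inequality [13, Theorem 2.3]. For a smooth symmetric positive semidefinite matrix field $\Theta$ on a bounded convex domain $O\subset\mathbb R^4$ with outer normal $\mathbf n$,
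$$
\int_O(\det\Theta)^{1/3}\le C\big(\|\Theta\mathbf n\|_{L^1(\partial O)}+\|\operatorname{Div}\Theta\|_{L^1(O)}\big)^{4/3}.
$$

Let $R_0=P(0)+\sup|M|$, the supremum being over $[0,T']$, space and species. Take
$$
\Theta=\int fE\,(1,v)\otimes(1,v)\,dp,\qquad \operatorname{Div}\Theta=M\sigma\,(\partial_tM,-\nabla M).
$$
After a spatial cutoff, (7) gives
$$
\int_0^{T'}\!\!\int(\det\Theta)^{1/3}dx\,dt\le CR_0^{4/3}. \tag{9}
$$

For $R=1,2,4,\dots$ let $\sigma_R$ be the part of $\sigma$ coming from the shell $R\le|p|<2R$, and let $R^3\tau_R$ be the integral of $f$ over that shell. Then
$$
\tau_R\le C,\qquad \sigma_R\le R^2\tau_R,\qquad \int\tau_R\,dx\le CR^{-4}.
$$
If $R\ge R_0$, then $|v|^2\ge1/2$ on the shell. For a unit vector $\xi\in\mathbb R^4$, the set $|\xi\cdot(1,v)|<\varepsilon$ therefore occupies a fraction at most $C\varepsilon$ of the shell. With $\varepsilon=c\tau_R$, at least half of the particles lie outside this set. Thus every eigenvalue of $\Theta$ is at least $cR^4\tau_R^3$.

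By (9), $\iint\tau_R^4\le CR_0^{4/3}R^{-16/3}$. Hölder's inequality $\iint\tau_R^2\le(\iint\tau_R)^{2/3}(\iint\tau_R^4)^{1/3}$ gives
$$
\|\sigma_R\|_{L^2_{t,x}}\le C(R_0/R)^{2/9},\qquad R\ge R_0. \tag{10}
$$

The same argument with the set $k<\varepsilon$ shows, for every shell, that
$$
\sigma_R^2\le C\int_{R\le|p|<2R}fEk\,dp. \tag{11}
$$
So $\|\sigma_R\|_{\mathcal C}\le C$ by (8). To sum over the shells we need decay in $R$.

Let $R\ge4R_0$ and $\beta=\max(E-R/2,0)$. Then $f\beta$ vanishes initially, $|p|\ge R/4$ where $\beta>0$, and $\beta\ge E/2$ on the shell. Integrate
$$
\partial_t\int f\beta\,dp+\nabla\cdot\int fv\beta\,dp=M\,\partial_tM\int_{E>R/2}\frac fE\,dp
$$
over the interior of $\mathcal C$. From (7), (10) and (11) we obtain
$$
\|\sigma_R\|_{\mathcal C}^2\le CR_0(R_0/R)^{2/9}.
$$
The norms with $R\ge R_0^6$ have a bounded sum, and there are $O(\ln R_0)$ other shells. The part $|p|<1$ is bounded. Hence $\|\sigma\|_{\mathcal C}\le C\ln R_0$.

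Extend the sources by zero to negative times and write
$$
\phi=\phi^{\rm lin}-G*U-G*S,\qquad G=\frac{\delta(u)}{4\pi r}, \tag{12}
$$
where $\phi^{\rm lin}$ is a fixed smooth free wave. The Cauchy–Schwarz inequality and (8) give $|\phi|\le C\ln R_0$. Therefore $R_0\le C\ln R_0$, which bounds $R_0$.

Thus *the field and the effective masses are uniformly bounded.* In particular, (4) and (5) imply
$$
\sigma\le CP^2,\qquad \int\frac{f\,dp}{Ek}\le CP^2\big(\ln P+L(M)\big). \tag{13}
$$

### 2.4. The neighbourhood of zero mass

The term $L(M)$ in (13) is infinite at zero mass. We show that $\bar\nabla M$ is small enough there, on average, to compensate.

The averaging lemma [15] states the following. If $F,F_0,F_1\in L^2(\mathbb R^7)$ vanish for $|v|>1$ and $\partial_sF+v\cdot\nabla F=F_0+\nabla_v\cdot F_1$, then
$$
\Big\|\int F\,dv\Big\|_{H^{1/4}(\mathbb R^4)}\le C(\|F\|_2+\|F_0\|_2+\|F_1\|_2).
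$$

Fix $t$, write $P=P(t)$, and let $0<\varepsilon\le1$. Choose a cutoff $\chi(s,y)$ that equals 0 where $\min(|M|,s,t-s)\le\varepsilon$ and 1 where this minimum exceeds $2\varepsilon$. By (3) we can arrange that on its support
$$
|D(\chi g)|+|Dv|\le C\varepsilon^{-1}(1+|\partial M|).
$$
The Jacobian $j=|dp/dv|=E^5/(M^2+\eta^2)$ is at most $P^5\varepsilon^{-2}$ where $\chi f\ne0$. As a function of $(s,y,v)$, the density $F=\chi gfj$ satisfies
$$
\partial_sF+v\cdot\nabla F=fj\,D(\chi g)-\nabla_v\cdot(F\,Dv).
$$
After a spatial cutoff, the lemma and (7) give $\|\chi M\sigma\|_{H^{1/4}}\le CP^5\varepsilon^{-3}$. On $[0,t]$ we also have $\|(1-\chi)M\sigma\|_{L^2}\le CP^2\varepsilon^{1/2}$.

Let a subscript $h\in(0,1]$ denote spatial mollification at scale $h$. Taking $\varepsilon=h^{1/14}$, we find $\|S-S_h\|_{L^2}\le CP^5h^{1/28}$ on $[0,t]$. The term $U$ is bounded in $H^1$. The cone energy inequality for the linear wave equation, together with (2) and (7), now gives
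$$
\|\bar\nabla(\phi-\phi_h)\|_{\mathcal C}\le CP^5h^{1/28},\qquad |\partial\phi_h|+|\partial^2\phi_h|\le CP^2h^{-3}. \tag{14}
$$

Put $M^\varepsilon=\max(-\varepsilon,\min(M,\varepsilon))$. Then
$$
\int_{\mathcal C,\,|M|<\varepsilon}|\bar\nabla M|^2dy
=\int_{\mathcal C}\bar\nabla M^\varepsilon\cdot\bar\nabla(M-M_h)\,dy+\int_{\mathcal C}\bar\nabla M^\varepsilon\cdot\bar\nabla M_h\,dy .
$$
The first integral is at most $CP^5h^{1/28}$. Integration by parts bounds the second by $C\varepsilon P^2h^{-3}$, since $|\bar\nabla^2M_h|\le CP^2h^{-3}/r$. Taking $h=\varepsilon^{1/4}$ and recalling (8), we get
$$
\int_{\mathcal C,\,|M|<\varepsilon}|\bar\nabla M|^2dy\le C\min(1,P^5\varepsilon^{1/112}). \tag{15}
$$
Multiply by $1+i$, with $\varepsilon=e^{-i}$, and sum over $i\ge0$. Thus *on every cone*
$$
\|L(M)\bar\nabla M\|_{\mathcal C}\le C\ln P. \tag{16}
$$

### 2.5. The bounds on the momenta and the field gradient

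Write $c_i$ for any function of $z=x-y$ satisfying $|\nabla^lc_i|\le C_lr^{-i-l}$. Different occurrences may denote different functions. Then $\partial G=c_1\delta'(u)+c_2\delta(u)$. Define
$$
\langle W\rangle_i=\int fW\delta^{(i)}(u)\,ds\,dy\,dp .
$$
From now on $g$ is extended by zero to $s<0$, so that $Dg$ contains the atom $g\,\delta(s)$. This accounts for the initial boundary terms.

Since $Du=-k$, $Df=0$ and $D$ is divergence free,
$$
\langle W\rangle_{i+1}=\langle D(W/k)\rangle_i,\qquad
\partial G*S=\sum q\,\langle D(gc_1/k)+gc_2\rangle_0. \tag{17}
$$
The vertex contributes nothing, as one sees by cutting off $r<h$ and letting $h\to0$. Using (3) and $Dk=-n\cdot Dv+|v^\perp|^2/r$, we obtain
$$
\partial G*S=\sum q\Big\langle c_1\frac{\partial_sM}{E}+\frac{c_1}{Ek}\Big(v-\frac{g^2}{k}n\Big)\cdot\bar\nabla M+\frac gkQ+\frac{gc_1}{k}\delta(s)\Big\rangle_0, \tag{18}
$$
where $Q=kc_2-v\cdot\nabla c_1-c_1|v^\perp|^2/(rk)=O(r^{-2})$.

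By (4), (13) and (16), the second term is at most $CP^2\ln P$. The same holds for the last two terms, because $|M|L(M)\le C$. Since $|\partial U|\le C(1+|\partial\phi|)$ for $s>0$, it follows that
$$
|\partial\phi|\le CP^2\ln P+C\,G*(P^2|\partial\phi|). \tag{19}
$$

Let $X(t)$ be a world line in the support. Along it $dE^2/dt=2M\partial_tM$. For fixed $s$, the map $(t',n)\mapsto X(t')-(t'-s)n$ is injective, because $t'-|X(t')-y|$ increases strictly. Its Jacobian is $(t'-s)^2(1-n\cdot\dot X)$. As in [7, 12], the Cauchy–Schwarz inequality gives, for $H\ge0$,
$$
\int_0^t(|M|\,G*H)(t',X(t'))\,dt'\le C\int_0^t\|H(s)\|_{L^2}\Big(\int_s^tM^2\int_{S^2}\frac{dn}{1-n\cdot\dot X}\,dt'\Big)^{1/2}ds .
$$
The expression in parentheses is at most $C\ln P(t)$, by (5) and the bound on $M$. Hence (7) and (19) imply
$$
P^2(t)\le C+C\ln P(t)\int_0^tP^2\,ds .
$$
The function $Y=P^2/\ln P\ge P$ satisfies $Y\le C+C\int_0^tY\ln Y\,ds$, so it is bounded. Gronwall's inequality can now be applied to (19).

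Thus *the momenta and the field gradient are uniformly bounded:*
$$
P+|\partial\phi|\le C. \tag{20}
$$

### 2.6. Continuity of the field gradient

We claim that there are $\kappa,\nu>0$ such that, for every $h\in(0,1]$,
$$
\partial\phi=A_h+B_h,\qquad |\partial A_h|\le Ch^{-\nu},\qquad
|B_h(t,x)|\le Ch^\kappa+C\int_0^t\|\partial(\phi-\phi_h)(s)\|_\infty\,ds. \tag{21}
$$
To define $A_h$, replace $\phi$ by $\phi_h$ in $U$. In (18), replace the derivatives of $M$ by those of $M_h$, and insert smooth cutoffs at scale $h$ that remove small values of $r$, $|p|$ and $k$.

The new weights in (18) have first derivatives bounded by a power of $1/h$. Differentiating in $(t,x)$ produces $\delta'(u)$, which (17) removes at the cost of another such power. The term with $\delta(s)$ involves only the smooth data and is differentiated directly, as are $\phi^{\rm lin}$ and the modified $G*U$. This proves the bound on $A_h$.

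The errors are as follows.

- The regions $r<2h$ and $|p|<2h$ contribute $O(h^{1/2})$, by (5), (16) and (20).
- In the region $k<2h$ we have $|M|\le C\sqrt h$. There the first term of (18) is $O(h)$ by (5), and the second is $O(h^\kappa)$ by (15). The last two are $O(h^\kappa)$ because they carry the factor $|M|L(M)$.
- Replacing $\bar\nabla M$ costs $O(L(h)h^{1/28})$, by (5) and (14).
- Replacing $\partial_sM$ and $U$ costs $O(h)$ plus the integral in (21).

This proves (21).

Let $\Omega(t)$ be the supremum of $|\partial\phi(\xi)-\partial\phi(\xi')|\,L(|\xi-\xi'|)^2$ over space-time points with times at most $t$. Then $\|\partial(\phi-\phi_h)(s)\|_\infty\le\Omega(s)L(h)^{-2}$. For $|\xi-\xi'|\le1$ apply (21) with $h=|\xi-\xi'|^{1/(2\nu)}$. Passing to a fixed power changes $L$ only by a bounded factor, so $\Omega\le C+C\int_0^t\Omega\,ds$. Therefore
$$
|\partial\phi(\xi)-\partial\phi(\xi')|\le CL(|\xi-\xi'|)^{-2}. \tag{22}
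$$

We need the following consequence of such a modulus. Let $\gamma$ be a function on an interval of length at most $T$, with $\dot\gamma$ bounded and having modulus of continuity $CL^{-2}$. Then
$$
\int|\dot\gamma|L(\gamma)\,dt\le C. \tag{23}
$$
Indeed, divide the interval into $O(\varepsilon^{-1/2})$ pieces of length at most $\sqrt\varepsilon$. A piece on which $\dot\gamma$ has no zero contributes at most $2\varepsilon$ to $\int_{|\gamma|<\varepsilon}|\dot\gamma|\,dt$. On the other pieces $|\dot\gamma|\le CL(\varepsilon)^{-2}$. This integral is therefore at most $CL(\varepsilon)^{-2}$, and summing over $\varepsilon=e^{-i}$ gives (23).

Put $\mathcal B=|Dg|+|g||Dv|/k$, including the atom at $s=0$. For $s>0$, (3) and (4) give
$$
\frac{\mathcal B}{k}\le\frac{|\partial_sM+n\cdot\nabla M|}{Ek}+\frac{C}{E\sqrt k}+\frac{Cg^2}{Ek^2}.
$$
Use (5), and apply (23) to $\gamma(r)=M(t-r,x-rn)$. Thus *on every generator of every past cone*
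$$
\int f\frac{|g|}{k}\,dp\le C,\qquad \int_0^t\!\int f\frac{\mathcal B}{k}\,dp\,dr\le C. \tag{24}
$$

### 2.7. Neighbouring world lines

The modulus (22) is too weak to imply uniqueness for (1). Instead we compare the momentum transferred along two curves.

Call a pair $(X,\gamma)$ on an interval $I$ *admissible* if, with $w=\dot X$,
$$
|w|^2+\gamma^2\le1,\qquad |\dot w|\le C_1\sqrt{1-|w|^2},\qquad |\dot\gamma|\le C_1,
$$
and $\dot\gamma$ has modulus of continuity $C_1L^{-2}$. These conditions define a convex set. By (3), (20) and (22), a world line with $E\ge\varepsilon$ is admissible with $\gamma=g$ and $C_1=C_1(\varepsilon)$. Constants may now depend on $C_1$.

For two admissible pairs let $(X_\theta,\gamma_\theta)$, $0\le\theta\le1$, be their linear interpolation. Put
$$
J=X_1-X_0,\qquad \rho=|J|+|\dot J|+|\gamma_1-\gamma_0|,\qquad \Lambda=\int_0^1|\dot\gamma_\theta|L(\gamma_\theta)\,d\theta .
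$$
By (23), $\int_I\Lambda\,dt\le C$. We shall prove that, for $0<h\le1$,
$$
\Big|\int_I\big(\gamma_1\nabla\phi(t,X_1)-\gamma_0\nabla\phi(t,X_0)\big)dt\Big|
\le C\Big(h+\min_I\rho+\int_I(\Lambda+L(h))\rho\,dt\Big). \tag{25}
$$
There is also a second version. If $E\ge\varepsilon$ on the supports and $2+|\nabla_{x,p}f|\le N$ up to the end of $I$, the right side may be replaced by
$$
C_\varepsilon\Big(\min_I\rho+\int_I(\Lambda+\ln N)\rho\,dt\Big). \tag{26}
$$

**Reduction.** We may assume $|w|<1$, by multiplying the pairs by a number less than 1 and passing to the limit. The contribution of $\phi^{\rm lin}$ is at most $C\int_I\rho\,dt$.

Split $G=G^<+G^>$ smoothly, with supports in $r\le2h$ and $r\ge h$. The integrand in (17) is at most $C(\mathcal B+|g|/r)/(rk)$. So (24) gives $|\nabla G^<*S|\le Ch$.

For $\psi=G^>*S+G*U$, differentiate $\gamma_\theta\nabla\psi(t,X_\theta)$ in $\theta$. Since $\nabla\psi$ is bounded, it remains to estimate
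$$
\int\Gamma(t)\,\nabla^2\psi(t,X(t))\,dt .
$$
Here we have dropped $\theta$, and $\Gamma$ is a component of $\gamma J$, extended by zero outside $I$. Put
$$
\ell=1-n\cdot w,\qquad \mathcal A=|\dot\Gamma|+|\Gamma||\dot w|/\ell,
$$
including the atoms of $\dot\Gamma$ at the ends of $I$. Admissibility and (5) give $\int dn/\ell\le CL(\gamma)$ and $|\gamma||\dot w|\int dn/\ell^2\le C$. Hence
$$
\int\frac{|\Gamma|}{\ell}\,dn\le C|J|,\qquad
\iint\frac{\mathcal A}{\ell}\,dn\,dt\le C\Big(\min_I\rho+\int_I\big(1+|\dot\gamma|L(\gamma)\big)\rho\,dt\Big). \tag{27}
$$

Let $D'$ be the derivative in $t$ along $x=X(t)$, at fixed source variables. Then $D'u=\ell$ and $|D'\ell|\le|\dot w|+2\ell/r$.

In $\nabla^2(G*U)=\nabla G*\nabla U$, write $\delta'(u)=\ell^{-1}D'\delta(u)$ and integrate by parts in $t$. The resulting integrand on the cone is at most $C(\mathcal A+|\Gamma|/r)/(r\ell)$. It is controlled by (27).

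**The particle source.** Write $[W]_i=\int\langle W\rangle_i\,dt$ with $x=X(t)$, and put
$$
V=v+w,\qquad K=k+\ell=2-n\cdot V .
$$
There are now three ways to integrate by parts:
$$
[W]_{i+1}=[D(W/k)]_i=-[D'(W/\ell)]_i=[(D-D')(W/K)]_i. \tag{28}
$$
These rules, with the boundary atoms, are justified by first smoothing $\delta(u)$. From $|V^\perp|^2=|V|^2-(2-K)^2\le4K$ and (4) we get
$$
\begin{gathered}
|Dk|\le|Dv|+2k/r,\qquad |D'K|\le|\dot w|+CK/r,\\
|DK|+\big|D|V^\perp|^2\big|\le C(|Dv|+K/r).
\end{gathered} \tag{29}
$$

The kernel has the form
$$
\nabla^2G^>=c_1\delta''(u)+c_2\delta'(u)+\nabla(c_2\delta(u)). \tag{30}
$$
For its first term, the third rule in (28) gives
$$
[\Gamma gc_1]_2=[W_2-W_1-W_3]_1,
$$
where
$$
W_1=gc_1\Big(\frac{\dot\Gamma}{K}+\frac{\Gamma\,n\cdot\dot w}{K^2}\Big),\qquad
W_2=\Gamma c_1\Big(\frac{Dg}{K}+\frac{g\,n\cdot Dv}{K^2}\Big),
$$
$$
W_3=\Gamma g\Big(\frac{V\cdot\nabla c_1}{K}+\frac{c_1|V^\perp|^2}{rK^2}\Big).
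$$
Apply the first rule to $W_1$ and the second to $W_2$. With this choice none of $\Gamma,w,g,v$ is differentiated twice. By (29) and $K\ge\max(k,\ell)$,
$$
|D(W_1/k)|+|D'(W_2/\ell)|\le\frac{C}{rk\ell}\Big(\mathcal A\mathcal B+\frac{\mathcal A|g|}{r}+\frac{|\Gamma|\mathcal B}{r}\Big).
$$
The factors $\mathcal A,\Gamma,\ell$ depend only on $(t,n)$. Write $dy=r^2dr\,dn$ and integrate first along each generator, using (24). This gives
$$
|[W_1]_1|+|[W_2]_1|\le C\iint\frac{\mathcal A+|\Gamma|}{\ell}\,dn\,dt. \tag{31}
$$

In $W_3$ and the other terms of (30), remove $\delta'(u)$ by the first rule. The integrands are then supported in $r\ge h$ and bounded by
$$
\frac{C|\Gamma|}{r^2k\ell}\Big(\mathcal B+\frac{|g|}{r}\Big).
$$
By (24) and (27), their total contribution is at most $CL(h)\int_I|J|\,dt$. Integration over $\theta$ proves (25).

**The second version.** For $h<1/(2N)$, split $G^>$ again at $r\sim1/N$. The outer part is estimated as above, with $L(1/N)$ in place of $L(h)$. For the inner part, supported in $r\le2/N$, estimate (31) is unchanged.

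In the last term of (30), move the derivative onto $S$. Since $|\nabla S|\le C_\varepsilon N$, this term contributes at most $C_\varepsilon\int_I|J|\,dt$.

For $W=W_3$ and $W=\Gamma gc_2$, use $\delta'(u)=-\partial_s\delta(u)$ at fixed $(y,p)$. On the support, for $s>0$, we have $|\partial_sf|\le CN$, $|\partial_sg|\le C_\varepsilon$ and $|\partial_sv|\le C_\varepsilon|g|$. As $g^2\le2K$,
$$
|\partial_s(fW)|\le\frac{C_\varepsilon|\Gamma|}{r^2\ell}\big(N+\delta(s)\big).
$$
By (27), the integral over $r\le2/N$ is again at most $C_\varepsilon\int_I|J|\,dt$. Letting $h\to0$ proves (26).

**Consequences.** Let $\zeta(t)$ be the phase-space distance between two solutions of (1) with $E\ge\varepsilon$. Then $\rho\le C\zeta$, and the left side of (25) controls the change of $p_1-p_0$. Gronwall's inequality gives, in either time direction,
$$
\zeta(t)\le C\big(h+\zeta(t')\big)h^{-C|t-t'|}. \tag{32}
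$$
In the same way (26) gives $\zeta(t)\le C\zeta(t')N^{C|t-t'|}$.

Now let $N(t)=2+\sup_{s\le t}\|\nabla_{x,p}f(s)\|_\infty$, maximized over species. The function $f$ is constant on world lines, and its gradient vanishes where $f=0$. On intervals $[t_0,t_1]$ of a fixed small length we therefore have
$$
N(t_1)\le CN(t_0)N(t_1)^{1/2}.
$$
This can be iterated up to $T'$.

Thus *if $E\ge\varepsilon$ on the supports, then $|\nabla_{x,p}f|\le C_\varepsilon$, however often the mass changes sign.*

### 2.8. Removal of the regulator

**Solutions for $\eta>0$.** The coefficients of (2) are smooth. The standard energy method gives a unique local smooth solution, with $(\phi,\partial_t\phi,f)\in H^{l+1}\times H^l\times H^l$ for all large $l$. By the Moser inequalities it continues while $P$, $\phi$, $\partial\phi$, $\nabla\partial\phi$ and $\nabla_{x,p}f$ remain bounded.

Since $E\ge\eta$, all of these except $\nabla\partial\phi$ have been bounded above. Also $k\ge c\eta^2$ on the support. Differentiating (18) in $x$ at fixed $x-y$ gives
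$$
\|\nabla\partial\phi(t)\|_\infty\le C_\eta+C_\eta\int_0^t\|\nabla\partial\phi(s)\|_\infty\,ds .
$$
So the smooth solution $(f_\eta,\phi_\eta)$ exists on $[0,T_0)$. By (20) and (22), along a sequence $\eta\to0$ the fields converge locally in $C^1$ to a field $\phi$ satisfying the same bounds.

**World lines in the limit field.** Inequality (25) holds for arbitrary admissible pairs, so it passes to $\phi$. Hence (32) holds for solutions of (1) with $\eta=0$ and positive energy. If $\zeta(t')=0$, letting $h\to0$ shows that $\zeta$ vanishes near $t'$.

The right side of (1) is bounded and continuous where $E>0$. Together with Peano's theorem, this gives exactly one world line through each point with $E>0$, and it continues as long as $E>0$.

The regularized world lines are uniformly Lipschitz, and any limit of them solves (1) while $E>0$. By uniqueness they converge to the limiting world line on compact subintervals of its existence interval, whenever their initial points converge.

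**Exceptional particles.** Since $|\dot p|\le C$, a regularized world line that enters $|p|<\varepsilon$ during $[0,T]$ spends a time at least $c\varepsilon$ in $|p|<2\varepsilon$. That region has phase volume $C\varepsilon^3$. By Liouville's theorem, the initial points of such world lines have measure at most $C\varepsilon^2$.

A point whose limiting world line reaches $E=0$ by time $T$ belongs to these sets for all small $\eta$ in the sequence. By Fatou's lemma such points have measure at most $C\varepsilon^2$ for every $\varepsilon$, hence measure zero. The same argument applies backwards from any time.

The flows and their inverses therefore converge almost everywhere, and the limiting flow $Z_t$ preserves measure. Moreover $f_\eta(t)\to f(t)=f_0\circ Z_t^{-1}$ almost everywhere. By dominated convergence, equations (2), the balance law (6) and momentum conservation hold in the limit.

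**Uniqueness.** By a *weak solution* we mean a distributional solution of (2), with the kinetic equation in divergence form, having the following properties on compact time intervals:

- $\phi$ is Lipschitz;
- $f$ is bounded, is weakly continuous in $t$ and has bounded momentum support;
- $\|f(t)\|_2\le\|f_0\|_2$.

The solution just constructed belongs to this class.

Suppose $E>0$ on the initial supports. Let $T_*$ be the supremum of the times up to which all world lines issuing from these supports keep $E>0$. Since $|\dot E|\le C$, we have $T_*>0$. For $T<T_*$, compactness and the convergence of world lines give a uniform bound $E\ge\varepsilon>0$ on the supports of $f_\eta$ on $[0,T]$, for small $\eta$. By Section 2.7, $f$ is Lipschitz on $[0,T]$.

Let $(\tilde f,\tilde\phi)$ be a weak solution with the same data, and let $\Xi,\tilde\Xi$ be the two divergence-free vector fields (1). Using $f$ as a test function for $\tilde f$, together with the $L^2$ inequality, we obtain
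$$
\|(\tilde f-f)(t)\|_2^2\le2\Big|\int_0^t\!\!\iint(\tilde f-f)(\tilde\Xi-\Xi)\cdot\nabla_{x,p}f\,dx\,dp\,ds\Big| .
$$
On the support of $f$ we have $|(\tilde v,\tilde g)-(v,g)|\le2|\tilde M-M|/\varepsilon$. Hence $|\tilde\Xi-\Xi|\le C(|\tilde\phi-\phi|+|\nabla\tilde\phi-\nabla\phi|)$ there. Also
$$
\|\tilde S-S\|_2+\|\tilde U-U\|_2\le C\Big(\sum\|\tilde f-f\|_2+\|\tilde\phi-\phi\|_2\Big).
$$
The energy inequality for $\tilde\phi-\phi$ and Gronwall's inequality show that the two solutions coincide on $[0,T]$.

We have proved the following result.

> **Theorem.** *Let the bare masses and charges be arbitrary, the field data smooth, and the functions $f_0\ge0$ smooth with compact support. Then system (2) with $\eta=0$ has a weak solution on all of $[0,T_0)$ with the following properties.*
>
> 1. *The field is $C^1$ and satisfies (22). The momentum support is bounded on each compact time interval.*
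> 2. *Through every phase point with $E>0$ passes exactly one solution of the canonical equations (1). It is $C^1$ in phase space and continues through all zeros of the mass as long as $E>0$. For almost every point it exists on all of $[0,T_0)$.*
> 3. *The resulting flow preserves phase volume and transports $f$. All $L^p$ norms of $f$ and the total momentum are conserved, and the energy balance (6) holds exactly.*
> 4. *If $E>0$ on the initial supports, then $T_*>0$. On every $[0,T]$ with $T<T_*$, the functions $f$ are Lipschitz and the solution is unique among weak solutions.*
>
> *For each $\eta\in(0,1]$, system (2) has a unique smooth solution on $[0,T_0)$.*

### 2.9. Motion in a homogeneous field

Take $a=1$, $m_s=\lambda=0$, period $2\pi$, and two species with $m=0$ and $q=\pm1$. Let $F(p)\ge0$ be smooth, radial, compactly supported and not identically zero. Put
$$
f_\pm=F(p)\Big[1\pm\sin\Big(x_1-p_1\int_0^t\frac{ds}{\sqrt{|p|^2+\phi(s)^2}}\Big)\Big].
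$$
The oscillating terms cancel in $S$. Hence these functions solve (2) if
$$
\ddot\phi=-2\phi\int\frac{F\,dp}{\sqrt{|p|^2+\phi^2}},\qquad \phi(0)=1,\quad\dot\phi(0)=0 .
$$
This is motion in the even, strictly convex, confining potential $2\int F\sqrt{|p|^2+\phi^2}\,dp$. So $\phi$ is periodic and has simple zeros.

If $F$ vanishes near $p=0$, then $T_*=\infty$, although the mass of every particle vanishes infinitely often.

If $F(0)>0$, then $T_*$ is the first zero of $\phi$, and
$$
\frac{\partial f_+}{\partial p_1}(t,0,0)=-F(0)\int_0^t\frac{ds}{\phi(s)}\longrightarrow-\infty\qquad(t\to T_*).
$$
Thus *the Lipschitz assertion of the theorem cannot in general be extended to $T_*$.* A related obstruction at zero momentum is known for the massless Vlasov–Maxwell system [18]. The divergence of the four-velocity found in [1] does not obstruct the self-consistent evolution: loss of Lipschitz regularity requires the mass and the momentum of a particle to vanish together.
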